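\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\zp}[1]{\Z/p^{#1}\Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\sm}[4]{\big(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\big)}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
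\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{subsection}

\title{Mazur's Eisenstein ideal and a Bockstein class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Wake and Wang-Erickson that determines the rank and the Newton polygon of Mazur's Eisenstein Hecke algebra from Massey powers in Galois cohomology. We show that all of these Massey powers are multiples of one Bockstein class. Up to a unit, the multipliers are the coefficients of the polynomial that defines the Hecke algebra. The proof needs no deformation ring, no $R=\bT$ theorem, and no duality theorem in Galois cohomology.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix primes $p\ge5$ and $N\equiv1\pmod p$, and put $t=v_p(N-1)$. Write $\bT$ for the $p$-adic Eisenstein Hecke algebra of weight $2$ and level $\Gamma_0(N)$, and $e$ for the $\Z_p$-rank of its cuspidal quotient $\bT^0$. Mazur asked for a description of $e$ and of the Newton polygon of $\bT^0$ \cite[p.~140]{Maz77}. Wake and Wang-Erickson found one in terms of Massey products \cite[Thm.~14.0.1]{WWE}.

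Their proof identifies $\bT$ with a finite-flat pseudodeformation ring by the numerical criterion. It then compares the obstruction theories of three residual representations, with the help of local and global duality. In this paper, we instead read off the Massey products from a single representation with coefficients in $\bT$. This proves their theorem in full, and it gives the value of each Massey product as well.

\subsection{The Hecke algebra}
\label{subsec:hecke}
The operators $T_\ell$, for primes $\ell\ne N$, generate a $\Z_p$-algebra of endomorphisms of $M_2(\Gamma_0(N);\Z_p)$. The ring $\bT$ is its completion at the maximal ideal generated by $p$ and the elements $T_\ell-\ell-1$. The latter generate the Eisenstein ideal $I\subset\bT$, which is the kernel of the map $\bT\to\Z_p$ given by the Eisenstein series.

Mazur proved that $I$ is principal. A generator $y$ gives a presentation
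\[
\Z_p[x]/(g)\xrightarrow{\ \sim\ }\bT,\quad x\mapsto y,\qquad g=\alpha_1x+\dots+\alpha_{e+1}x^{e+1},
\]
where $\alpha_{e+1}=1$ and $g\equiv x^{e+1}\pmod p$. The integers
\[
t_n=\min\{v_p(\alpha_1),\dots,v_p(\alpha_n)\}
\]
do not depend on $y$, and $t=t_1\ge\dots\ge t_e>t_{e+1}=0$. We reprove these facts in \S\ref{sec:modular}. The sequence $(t_n)$ determines $e$. It also determines the Newton polygon of $g$, which is the lower convex hull of the points $(n,t_n)$.

\subsection{Galois cohomology}
\label{subsec:cocycles}
Let $G$ be the Galois group of the maximal extension of $\Q$ unramified outside $Np\infty$, and let $\kappa$ be the $p$-adic cyclotomic character. Fix $\gamma$ in the inertia group $I_N$ that topologically generates its maximal pro-$p$ quotient.

For a finite $\Z_p$-module $X$, Kummer theory and the $p$-adic valuation give a map
\[
v:H^1(I_p,X(1))=(\Q_p^{\nr})^\times\otimes X\longrightarrow X.
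\]
We call a cocycle $z\in Z^1(G,X(i))$ \emph{flat} if
\[
z|_{I_p}=0\ \ (i=0),\qquad v(z|_{I_p})=0\ \ (i=1),\qquad z|_{G_p}=0\ \ (i=-1).
\]
Choose flat cocycles $a,b,c$ with values in $\zp t$, $\zp t(1)$, $\zp t(-1)$, respectively, such that $a(\gamma)=c(\gamma)=1$ and $b(\gamma)=-1$. The cocycles of \cite[\S9.2]{WWE} are such a choice; their existence is reproved in \S\ref{subsec:specialization}.

Put $\rho_0=\sm{\kappa}{0}{0}{1}$ and $\ad_s=\End(\zp s(1)\oplus\zp s)$, and define
\[
M=\mat{a}{b}{c}{-a}\in Z^1(G,\ad_t),\qquad U=M(\gamma)=\mat{1}{-1}{1}{-1}.
\]

\subsection{Rank and Massey powers}
Write $A_{n,s}=(\zp s)[\epsilon]/(\epsilon^{n+1})$. Then $\rho_1=(1+M\epsilon)\rho_0$ is a representation of $G$ over $A_{1,t}$. The following notions are from \cite[\S10.1, \S A.2]{WWE}.

\begin{defn}
\label{defn:very good}
Let $n\ge1$ and $1\le s\le t$. An \emph{$n$-th order deformation of $\rho_1$ modulo $p^s$} is a homomorphism
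\[
\rho_n=(1+M_1\epsilon+\dots+M_n\epsilon^n)\rho_0:G\to\GL_2(A_{n,s}),\qquad M_i\in C^1(G,\ad_s),
\]
with $M_1=M\bmod p^s$. It is \emph{very good} if
\begin{enumerate}
\item $\det\rho_n=\kappa$,
\item $\rho_n|_{G_p}$ is upper-triangular and finite-flat,
\item $\rho_n|_{I_N}=(1+M\epsilon)|_{I_N}$.
\end{enumerate}
Its \emph{defining system} is $D=(M_1,\dots,M_n)$, and its \emph{Massey power} is
\[
\dia M_D^{n+1}=\Big[\sum_{i=1}^nM_i\smile M_{n+1-i}\Big]\in H^2(G,\ad_s).
\]
\end{defn}

Two more conditions are listed in \cite{WWE}, on the pseudorepresentation modulo $\epsilon$ and on the trace of $I_N$. They follow from those above.

\begin{thm}[Wake--Wang-Erickson]
\label{thm:main}
For $1\le n\le e$, the representation $\rho_1$ has a very good $n$-th order deformation modulo $p^{t_n}$. If $D$ is the defining system of any such deformation and $1\le s\le t_n$, then the following are equivalent:
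\begin{enumerate}
\item $s\le t_{n+1}$,
\item the image of $\dia M_D^{n+1}$ in $H^2(G,\ad_s)$ is zero.
\end{enumerate}
\end{thm}

For $s=1$, condition (1) says that $e\ge n+1$.

\subsection{A formula for the Massey powers}
For $1\le s\le t$, let $\beta_s$ denote the connecting map from $H^1$ to $H^2$ for the sequence
\[
0\to\zp s\xrightarrow{\,p^t\,}\zp{s+t}\to\zp t\to0
\]
and for its Tate twists. Applying it entry by entry gives the Bockstein class $\beta_s(M)\in H^2(G,\ad_s)$. We deduce Theorem \ref{thm:main} from the following statement.

\begin{thm}
\label{thm:formula}
Let $1\le n\le e$ and $1\le s\le t_n$. Let $D$ be the defining system of a very good $n$-th order deformation of $\rho_1$ modulo $p^s$. Then $\beta_s(M)$ has order $p^s$ and, for a suitable generator $y$ of $I$,
\[
\dia M_D^{n+1}=\frac{p^t}{\alpha_1}\,\alpha_{n+1}\,\beta_s(M).
\]
\end{thm}

Here $p^t/\alpha_1$ is a $p$-adic unit. Remark \ref{rem:generator} says which generators may be used. Taking entries, we recover \cite[Thm.~1.2.1]{WWE} and the equivalence of coordinates in \cite[\S13]{WWE}.

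\begin{cor}
\label{cor:entries}
In Theorem \ref{thm:formula}, the $(1,2)$-entry of $\dia M_D^{n+1}$ is zero, and each other entry is zero if and only if $s\le t_{n+1}$. In particular, the following are equivalent:
\begin{enumerate}
\item $e\ge2$,
\item $b\cup c=0$ in $H^2(G,\F_p)$,
\item $a\cup c=0$ in $H^2(G,\F_p(-1))$.
\end{enumerate}
\end{cor}

\begin{rems}
Here is how the argument relates to earlier work.
\begin{itemize}[leftmargin=2em]
\item Calegari and Emerton \cite{CE} obtained a representation over $\bT$ that is residually split and has an $I_N$-fixed line, as a consequence of their $R=\bT$ theorem. We construct such a representation directly.
\item The construction uses Ribet's method \cite{Rib}, in the form found in \cite[Ch.~1]{BC}. The idea that the matrix of $\gamma$ supplies generators for the off-diagonal modules and for $I$ is taken from \cite[\S5.2, \S6.4]{WWE}, where it is applied to a universal object.
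\item That the relations of a coefficient ring give classes in $H^2$ is a principle due to Mazur \cite[\S1.6]{Maz89}. Wang-Erickson \cite{WE} develops it with $A_\infty$-algebras and applies it to ranks of Hecke algebras. What we add is that the one relation of $\bT$ gives a Bockstein class, whose order is evident. We have not seen Theorem \ref{thm:formula} in the literature. The generalized Bockstein maps of \cite{LLSWW} are different, as they come from augmentation filtrations of group rings.
\item Deo \cite{Deo} proved the equivalence of (1) and (3) in Corollary \ref{cor:entries} using deformation rings but no $R=\bT$ theorem. The tame relation at $N$ also figures in his work.
\item Merel \cite{Mer}, Lecouturier \cite{Lec}, and Lang, M\"uller and Palvannan \cite{LMP} relate small values of $e$ to analytic invariants. We do not treat that comparison, nor the $R=\bT$ theorem of \cite{WWE}.
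\end{itemize}
\end{rems}

\subsection{Outline of the proof}
In \S\ref{sec:modular}, we glue the representations attached to eigenforms into a representation $\rho$ over $\bT$ with $\rho(\gamma)=1+yU$. In \S\ref{sec:deformations}, we show that every very good deformation in Theorem \ref{thm:formula} comes from such a $\rho$ by setting $y=\epsilon$. Both steps rest on one fact: a flat cocycle that vanishes at $\gamma$ is a coboundary.

In \S\ref{sec:main}, we lift the entries of $\rho$ to polynomials in $x$. The lift fails to be a homomorphism by an error of the form $g(x)\Theta(x)$. The coefficient of $x$ shows that $\Theta(0)$ represents the Bockstein of $M$, up to a unit. The coefficient of $x^{n+1}$ shows that $\alpha_{n+1}\Theta(0)$ represents the Massey power.

Beyond Kummer theory and class field theory, we quote Herbrand's theorem, Raynaud's theorem on finite flat group schemes, the standard properties of the Galois representation of a newform, and Mazur's Eisenstein congruence modulo $p^t$. No result of \cite{WWE} or \cite{CE} is used.

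\subsection{Notation and conventions}
\
\begin{itemize}[leftmargin=2em]
\item For $\ell=p,N$, we fix decomposition and inertia groups $G_\ell\supset I_\ell$. We fix $\delta\in I_p$ with $\kappa(\delta)=-1$. Frobenius elements $\Fr_\ell$ are arithmetic.
\item Representations and cochains are continuous. The module $X(i)$ is $X$ with $G$ acting by $\kappa^i$. On matrices, $G$ acts through conjugation by $\rho_0$.
\item For $1$-cochains, $dm(\sigma,\tau)=m(\sigma)+\sigma m(\tau)-m(\sigma\tau)$ and $(m\smile m')(\sigma,\tau)=m(\sigma)\cdot\sigma m'(\tau)$. Thus $(1+m)\rho_0$ is multiplicative if and only if
\begin{equation}
\label{eq:MC}
dm+m\smile m=0.
\end{equation}
The formulas of \cite{WWE} have the opposite sign for $d$, which does not affect $\dia M_D^{n+1}$.
\item A finite $G_p$-module is \emph{finite-flat} if it is the generic fiber of a finite flat commutative group scheme over $\Z_p$.
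\item The entries of a matrix $r$ are written $r_{ij}$, and $\m$ is the maximal ideal of $\bT$.
\end{itemize}

\section{Calculations with cocycles}
\label{sec:cocycles}

In this section, we put the condition at $p$ in linear form and prove the facts about Galois cohomology that we need.

\subsection{The condition at $p$}
The map $v$ is natural in $X$. Hence $v(z)\in X$ is defined for a cocycle $z:I_p\to X(1)$ whenever $X$ is finitely generated over $\Z_p$, by taking a limit. It is also defined when $X$ is finite-dimensional over $\Q_p$, since $z$ then takes values in a lattice. We have $v(\phi\circ z)=\phi(v(z))$ for every $\Z_p$-linear map $\phi$. In particular, the condition $v(z)=0$ passes to quotients of $X$, and to finitely generated submodules containing the values of $z$.

\begin{defn}
A matrix representation $r$ is \emph{standard at $p$} if $r|_{G_p}$ is upper-triangular and $r|_{I_p}=\sm{\kappa}{z}{0}{1}$ with $v(z)=0$.
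\end{defn}

Conjugation by an upper-triangular matrix multiplies $z$ by a unit and adds a coboundary, so it preserves this property. The next lemma is well known (cf.\ \cite[\S2.4]{DDT}); we include a proof in Appendix \ref{sec:appendix}.

\begin{lem}
\label{lem:flat}
Let $A$ be a local $\Z_p$-algebra of finite cardinality. Let $r:G_p\to\GL_2(A)$ be upper-triangular, with $\det r=\kappa$ and with $r_{22}$ residually trivial. Then $r$ is finite-flat if and only if it is standard at $p$.
\end{lem}

\subsection{Flat cocycles that are unramified at $N$}

\begin{lem}
\label{lem:vanishing}
Let $X$ be a finite $\Z_p$-module, let $i\in\{0,1,-1\}$, and let $z\in Z^1(G,X(i))$ be flat with $z(\gamma)=0$. Then $z$ is a coboundary. If also $z(\delta)=0$, which is automatic for $i\ne1$, then $z=0$.
\end{lem}

\begin{proof}
For $i=\pm1$, the coboundary $(\kappa^i-1)x$ has value $-2x$ at $\delta$. For $i=1$ it is flat and vanishes at $\gamma$, so it suffices to prove the last assertion.

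Suppose that $z(\delta)=0$ and $z\ne0$. Replace $X$ by the submodule generated by the values of $z$, and then by a quotient of order $p$. Now $X=\F_p$, and still $z\ne0$. The restriction $z|_{I_N}$ is a homomorphism that kills $\gamma$, so it is zero. We show that $z$ is a coboundary; since $z(\delta)=0$, this forces $z=0$, a contradiction.

If $i=0$, then $z$ is an everywhere unramified homomorphism, so it is zero.

If $i=1$, then $[z]$ is the Kummer class of some $q\in\Q^\times$. For $\ell\ne p$, we have $p\mid v_\ell(q)$ because $z$ is unramified at $\ell$. We have $p\mid v_p(q)$ because $z$ is flat. So $q$ is a $p$-th power.

If $i=-1$, restrict $z$ to the subgroup of $G$ fixing $\Q(\zeta_p)$. This gives a $G$-equivariant homomorphism to $\F_p(-1)$. It is unramified at one prime above each of $p$ and $N$, hence everywhere by equivariance. It therefore factors through the $\omega^{p-2}$-eigenspace of the $p$-class group of $\Q(\zeta_p)$, where $\omega$ is the Teichm\"uller character. Herbrand's theorem \cite[Thm.~6.17]{Was} says that, for odd $j$ with $3\le j\le p-2$, the $\omega^j$-eigenspace vanishes unless $p$ divides the Bernoulli number $B_{p-j}$. Since $B_2=1/6$, the restriction of $z$ is zero. As $[\Q(\zeta_p):\Q]$ is prime to $p$, we get $[z]=0$.
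\end{proof}

\subsection{The order of a Bockstein class}

\begin{lem}
\label{lem:tame}
Let $i\in\{0,-1\}$.
\begin{enumerate}
\item If $X$ is a finitely generated $\Z_p$-module and $z\in Z^1(G,X(i))$, then $p^tz(\gamma)=0$.
\item If $z\in Z^1(G,\zp t(i))$ has $z(\gamma)=1$, then $\beta_s(z)$ has order $p^s$ for $1\le s\le t$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The elements $\Fr_N\gamma\Fr_N^{-1}$ and $\gamma^N$ agree in the pro-$p$ quotient of $I_N$. Evaluating $z$ gives $N^iz(\gamma)=Nz(\gamma)$, and $v_p(N-N^i)=t$.

(2) Lift $z$ to a cochain $\tilde z$ with values in $\Z_p(i)$ and with $\tilde z(\gamma)=1$. Suppose that $k\beta_s(z)=0$ for an integer $k$. Then $k\,d\tilde z\equiv p^t\,du\pmod{p^{s+t}}$ for some cochain $u$ with values in $\Z_p(i)$. So $k\tilde z-p^tu$ is a cocycle modulo $p^{s+t}$, and (1) gives
\[
p^t\big(k-p^tu(\gamma)\big)\equiv0\pmod{p^{s+t}}.
\]
Since $s\le t$, it follows that $p^s\mid k$.
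\end{proof}

\section{The modular representation}
\label{sec:modular}

In this section, we construct a representation over $\bT$ and derive the presentation of \S\ref{subsec:hecke} from it.

\subsection{Results on modular forms}
\label{subsec:inputs}
The operators $T_\ell$ for $\ell\ne N$ are semisimple, and every cusp form of weight $2$ and level $N$ is new. So $\bT$ is a lattice in
\[
K=\bT[1/p]=\Q_p\times\prod_fK_f.
\]
The first factor belongs to the Eisenstein series. The $K_f$ are the $p$-adic coefficient fields of the newforms $f$ congruent to it, taken up to conjugacy over $\Q_p$. The image of $\bT$ in $\prod_fK_f$ is $\bT^0$, so $\bT$ has rank $e+1$. We use two classical results.

\begin{thm}[{see \cite[Thm.~3.1]{DDT}}]
\label{thm:newforms}
For each such $f$, there is an irreducible representation $\rho_f:G\to\GL_2(K_f)$ with the following properties.
\begin{enumerate}
\item $\det\rho_f=\kappa$, and $\tr\rho_f(\Fr_\ell)=a_\ell(f)$ for $\ell\nmid Np$.
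\item $\rho_f|_{I_N}$ is unipotent.
\item The finite quotients of a stable lattice are finite-flat.
\item $\rho_f|_{G_p}$ has an unramified quotient of dimension one, on which $\Fr_p$ acts by the unit root of $X^2-a_p(f)X+p$.
\end{enumerate}
\end{thm}

Part (4) applies because $a_p(f)$ is residually $1$. The unit root is then residually $1$ too.

\begin{thm}[{Mazur \cite[Prop.~II.9.7]{Maz77}}]
\label{thm:congruence}
There is a ring homomorphism $\bT^0\to\zp t$ with $T_\ell\mapsto\ell+1$ for all $\ell\ne N$.
\end{thm}

\subsection{A representation over $\bT$}

\begin{defn}
Let $A$ be $\bT$ or $A_{n,s}$, and let $\eta\in A$. A representation $r:G\to\GL_2(A)$ is \emph{$\eta$-normalized} if it is standard at $p$ and
\[
r\equiv\rho_0\pmod\eta,\qquad\det r=\kappa,\qquad r(\gamma)=1+\eta U.
\]
A \emph{modular pair} $(\rho,y)$ consists of a generator $y$ of $I$ and a $y$-normalized representation $\rho:G\to\GL_2(\bT)$.
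\end{defn}

\begin{prop}
\label{prop:pair}
A modular pair $(\rho,y)$ exists, and $y$ is non-zero in every $K_f$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:newforms} and Lemma \ref{lem:flat}, each $\rho_f$ is standard at $p$ in a suitable basis of a stable lattice. After an upper-triangular conjugation, we also have $\rho_f(\delta)=\sm{-1}{0}{0}{1}$. Put
\[
\rho=(\rho_0,(\rho_f)_f):G\to\GL_2(K).
\]

\emph{The diagonal entries.} By Chebotarev density, $\tr\rho$ takes values in $\bT$. Hence so do
\[
\rho_{11}(\sigma)=\tfrac12\big(\tr\rho(\sigma)-\tr\rho(\delta\sigma)\big),\qquad
\rho_{22}(\sigma)=\tfrac12\big(\tr\rho(\sigma)+\tr\rho(\delta\sigma)\big).
\]
The first factor of $K$ shows that $\rho_{11}\equiv\kappa$ and $\rho_{22}\equiv1\pmod I$.

\emph{The other entries.} Let $B$ and $C$ be the $\bT$-submodules of $K$ generated by the values of $\rho_{12}$ and $\rho_{21}$. They are finitely generated, as $G$ is compact. Put $X=B/(\m B+\bT\rho_{12}(\gamma))$. The identity
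\[
\rho_{12}(\sigma\tau)=\rho_{11}(\sigma)\rho_{12}(\tau)+\rho_{12}(\sigma)\rho_{22}(\tau)
\]
shows that $\rho_{12}$ induces a cocycle $G\to X(1)$. It is flat, it vanishes at $\gamma$ and $\delta$, and its values generate $X$. So $X=0$ by Lemma \ref{lem:vanishing}, and $B=\bT\rho_{12}(\gamma)$ by Nakayama's lemma. Likewise, $\kappa^{-1}\rho_{21}$ induces a flat cocycle with values in $\big(C/(\m C+\bT\rho_{21}(\gamma))\big)(-1)$, and we get $C=\bT\rho_{21}(\gamma)$.

\emph{The matrix of $\gamma$.} Define $y=1-\rho_{22}(\gamma)\in I$. As $\rho(\gamma)$ has trace $2$ and determinant $1$, we have
\[
\rho_{11}(\gamma)=1+y,\qquad\rho_{12}(\gamma)\rho_{21}(\gamma)=-y^2.
\]
Since $\rho_f$ is irreducible, $B$ and $C$ have non-zero images in $K_f$. So $\rho_{12}(\gamma)$ and $\rho_{21}(\gamma)$ are non-zero in $K_f$, and hence so is $y$. We may therefore conjugate each $\rho_f$ by a diagonal matrix to get $\rho_{21}(\gamma)=y$ and $\rho_{12}(\gamma)=-y$. These equations also hold in the first factor of $K$, where all the terms are zero. Now $\rho(\gamma)=1+yU$ and $B=C=y\bT$. In particular, $\rho$ takes values in $\GL_2(\bT)$.

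\emph{Reduction modulo $y$.} Modulo $y$, the representation $\rho$ is diagonal, so $\rho_{22}$ is a character. It has pro-$p$ image and kills $I_p$ and $\gamma$. It is thus unramified everywhere, hence trivial. As $\det\rho=\kappa$, we get $\rho\equiv\rho_0\pmod y$.

Taking traces gives $T_\ell\equiv\ell+1\pmod y$ for $\ell\nmid Np$. The element $u=\rho_{22}(\Fr_p)$ satisfies $u^2-T_pu+p=0$ and $u\equiv1\pmod y$, so $T_p\equiv p+1\pmod y$ as well. Therefore $I=y\bT$.
\end{proof}

\subsection{Structure of $\bT$}

\begin{cor}
\label{cor:structure}
For any generator $y$ of $I$, the elements $1,y,\dots,y^e$ form a $\Z_p$-basis of $\bT$, and the minimal polynomial $g$ of $y$ has the form given in \S\ref{subsec:hecke}. The $t_n$ are independent of $y$, and $v_p(\alpha_1)=t$. In particular, $e\ge1$.
\end{cor}

\begin{proof}
The local ring $\bT/p\bT$ has dimension $e+1$ over its residue field $\F_p$, and $y$ generates its maximal ideal. So it is $\F_p[x]/(x^{e+1})$. This gives the basis and the congruence $g\equiv x^{e+1}\pmod p$. The map $\bT\to\Z_p$ shows that $g(0)=0$.

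We have $s\le t_n$ if and only if the ring
\[
\bT/(p^s,I^{n+1})=(\zp s)[x]/(x^{n+1},g)
\]
has $p^{s(n+1)}$ elements. This condition does not involve $y$.

To compute $t_1=v_p(\alpha_1)$, take $(\rho,y)$ from Proposition \ref{prop:pair} and write $g=xF$. Since $y$ is non-zero in each $K_f$, we have $F(y)=0$ in $\bT^0$. By Theorem \ref{thm:congruence}, $p^t$ divides $F(0)=\alpha_1$. Conversely, $\rho_{22}$ is a character modulo $I^2$, because $\rho_{12}$ and $\rho_{21}$ take values in $I$. So $1-\rho_{22}$ is a homomorphism $G\to I/I^2\cong\Z_p/\alpha_1\Z_p$ that sends $\gamma$ to the generator $y$. By Lemma \ref{lem:tame}(1), $\alpha_1$ divides $p^t$.
\end{proof}

\section{Very good deformations}
\label{sec:deformations}

In this section, we show that very good deformations come from modular pairs. Throughout, $1\le n\le e$ and $1\le s\le t_n$.

\subsection{Specializations}
\label{subsec:specialization}
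Let $(\rho,y)$ be a modular pair. Since $s\le t_n$, there is a ring homomorphism $\bT\to A_{n,s}$ with $y\mapsto\epsilon$. It takes $\rho$ to an $\epsilon$-normalized representation, which we call the \emph{specialization} of $(\rho,y)$ to $A_{n,s}$.

For example, the specialization to $A_{1,t}$ has the form $(1+M'\epsilon)\rho_0$, where $M'$ has flat cocycles as entries and $M'(\gamma)=U$. This proves that cocycles $a,b,c$ as in \S\ref{subsec:cocycles} exist. Moreover, Lemma \ref{lem:vanishing} applies to the entries of $M-M'$. So, for every modular pair and every choice of $M$,
\begin{equation}
\label{eq:same class}
[M']=[M]\quad\text{in }H^1(G,\ad_t).
\end{equation}

\begin{lem}
\label{lem:very good}
An $n$-th order deformation $\rho_n$ of $\rho_1$ modulo $p^s$ is very good if and only if it is $\epsilon$-normalized.
\end{lem}

\begin{proof}
Given (1) of Definition \ref{defn:very good}, Lemma \ref{lem:flat} says that (2) holds if and only if $\rho_n$ is standard at $p$. Since $U^2=0$, both sides of (3) are homomorphisms from $I_N$ to a $p$-group. They agree if and only if they agree at $\gamma$.
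\end{proof}

\subsection{Normalized representations are specializations}

\begin{prop}
\label{prop:rigid}
Every $\epsilon$-normalized representation $r:G\to\GL_2(A_{n,s})$ is the specialization of a modular pair.
\end{prop}

\begin{proof}
The specialization of any modular pair agrees with $r$ modulo $\epsilon$. Suppose that the specialization $r'$ of $(\rho,y)$ agrees with $r$ modulo $\epsilon^k$, where $1\le k\le n$. We modify the pair to get agreement modulo $\epsilon^{k+1}$. Write
\[
r-r'\equiv\epsilon^kZ\rho_0\pmod{\epsilon^{k+1}},\qquad Z\in C^1(G,\ad_s).
\]
Comparing the coefficients of $\epsilon^k$ in \eqref{eq:MC} for $r$ and $r'$ gives $dZ=0$. Both representations are $\epsilon$-normalized, so the entries of $Z$ are flat and $Z(\gamma)=0$. By Lemma \ref{lem:vanishing}, there is $\lambda\in\Z_p$ such that
\[
Z=Z\rho_0=\mat{0}{\lambda(1-\kappa)}{0}{0}.
\]

Put $w=\lambda y^k$ and $P=\sm{1-w}{w}{0}{1}$. Then $PU=U$ and $UP=(1-w)U$, so $PUP^{-1}=(1-w)^{-1}U$. Hence $\big(P\rho P^{-1},\,y/(1-w)\big)$ is a modular pair. Modulo $I^{k+1}$, we have
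\[
\frac{y}{1-w}\equiv y,\qquad P\rho P^{-1}\equiv\rho+y^k\mat{0}{\lambda(1-\kappa)}{0}{0}.
\]
So the specialization of the new pair agrees with $r$ modulo $\epsilon^{k+1}$.
\end{proof}

\section{Main result}
\label{sec:main}

In this section, we compute the Massey powers and deduce the statements of the introduction.

\subsection{Proof of Theorem \ref{thm:formula}}
The $(1,1)$-entry of $\beta_s(M)$ is $\beta_s(a)$, so $\beta_s(M)$ has order $p^s$ by Lemma \ref{lem:tame}(2).

Let $\rho_n$ be the given deformation, with $D=(M_1,\dots,M_n)$. By Lemma \ref{lem:very good} and Proposition \ref{prop:rigid}, it is the specialization of a modular pair $(\rho,y)$. Using the basis $1,y,\dots,y^e$ of $\bT$, write
\[
\rho=(1+L(y))\rho_0,\qquad L(x)=L_1x+\dots+L_ex^e,
\]
where the $L_i$ are cochains with values in $\End(\Z_p(1)\oplus\Z_p)$. Put $L_{e+1}=0$. Then $L_i\equiv M_i\pmod{p^s}$ for $i\le n$.

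The $2$-cochain $dL+L\smile L$ has entries in $\Z_p[x]$, and it vanishes at $x=y$ by \eqref{eq:MC}. Dividing by the monic polynomial $g$, we get
\begin{equation}
\label{eq:key}
dL+L\smile L=g(x)\,(\Theta_0+\Theta_1x+\cdots),
\end{equation}
where the $\Theta_j$ are continuous $2$-cochains with values in $\End(\Z_p(1)\oplus\Z_p)$.

The coefficient of $x$ in \eqref{eq:key} reads $dL_1=\alpha_1\Theta_0$. By \eqref{eq:same class}, $L_1$ lifts a cocycle representing $[M]$, so $\beta_s(M)$ is the class of $p^{-t}dL_1$. Therefore
\[
[\Theta_0]=\frac{p^t}{\alpha_1}\,\beta_s(M)\quad\text{in }H^2(G,\ad_s).
\]
Since $p^s$ divides $\alpha_1,\dots,\alpha_n$, the coefficient of $x^{n+1}$ in \eqref{eq:key} reads
\[
dL_{n+1}+\sum_{i=1}^nM_i\smile M_{n+1-i}\equiv\alpha_{n+1}\Theta_0\pmod{p^s}.
\]
So $\dia M_D^{n+1}=\alpha_{n+1}[\Theta_0]$, and the formula follows.\qed

\begin{rem}
\label{rem:generator}
Taking traces modulo $I^2$ and using \eqref{eq:same class}, we see that the generator in any modular pair satisfies
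\[
T_\ell-\ell-1\equiv(\ell-1)\,a(\Fr_\ell)\,y\pmod{I^2}\qquad(\ell\nmid Np).
\]
This determines $y$ modulo $I^2$, by Chebotarev density, because $(\kappa-1)a$ is a unit at $\gamma\delta$. Theorem \ref{thm:formula} holds for every generator $y'$ satisfying these congruences. Indeed, write $y'=q(y)$ with $q\in x+x^2\Z_p[x]$. The minimal polynomial $\sum\alpha_i'x^i$ of $y'$ satisfies $\sum\alpha_i'q^i=gh$ for some $h\in\Z_p[x]$. Hence $\alpha_1'=h(0)\alpha_1$, so that $h(0)$ is a unit, and $\alpha_{n+1}'\equiv h(0)\alpha_{n+1}\pmod{p^s}$.
\end{rem}

\subsection{Proof of Theorem \ref{thm:main}}
The representation $\rho_1$ is $\epsilon$-normalized, and $t_1=t$. By Proposition \ref{prop:rigid}, $\rho_1$ is the specialization of a modular pair to $A_{1,t}$. The specialization of the same pair to $A_{n,t_n}$ is an $n$-th order deformation of $\rho_1$ modulo $p^{t_n}$. It is very good by Lemma \ref{lem:very good}.

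Now take any very good $n$-th order deformation modulo $p^{t_n}$, and let $1\le s\le t_n$. Its reduction modulo $p^s$ is again very good. By Theorem \ref{thm:formula}, the image of $\dia M_D^{n+1}$ in $H^2(G,\ad_s)$ is $\alpha_{n+1}$ times a class of order $p^s$. It vanishes if and only if $s\le v_p(\alpha_{n+1})$. As $s\le t_n$, this is equivalent to $s\le t_{n+1}$.\qed

\subsection{Proof of Corollary \ref{cor:entries}}
The entries $\pm\beta_s(a)$ and $\beta_s(c)$ of $\beta_s(M)$ have order $p^s$, by Lemma \ref{lem:tame}(2). A Kummer cocycle of $N$ is flat and has a unit value at $\gamma$. By Lemma \ref{lem:vanishing}, $[b]$ is a multiple of its class. That class lifts to $H^1(G,\Z_p(1))$, so $\beta_s(b)=0$. The first assertion now follows from Theorem \ref{thm:formula}.

For the second, take $n=s=1$. By skew-commutativity, the $(1,1)$- and $(2,1)$-entries of $M\cup M$ are $b\cup c$ and $-2\,a\cup c$. Each vanishes modulo $p$ if and only if $t_2\ge1$, that is, if and only if $e\ge2$.\qed

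\appendix

\section{Upper-triangular finite-flat representations}
\label{sec:appendix}

This appendix contains the standard argument for Lemma \ref{lem:flat}.

\subsection{Raynaud's theorem}
Let $\cO$ be the ring of integers of $\Q_p^{\nr}$. We use the following facts about finite flat commutative group schemes of $p$-power order over an unramified extension of $\Z_p$, with $p>2$ \cite[\S2.1, \S3.3]{Ray}. The generic fiber functor is fully faithful. Its essential image is closed under finite direct sums and subquotients. A short sequence is exact if its generic fiber is.

By full faithfulness and \'etale descent, a finite $\Z_p[G_p]$-module is finite-flat if and only if its restriction to $I_p$ has a finite flat model over $\cO$.

\subsection{Proof of Lemma \ref{lem:flat}}
If $r$ is finite-flat, then the model of its quotient $r_{22}$ is a successive extension of copies of the constant group $\Z/p\Z$. This model is \'etale, so $r_{22}$ is unramified. In both directions, we may therefore assume that $r|_{I_p}=\sm{\kappa}{z}{0}{1}$. Let $V$ be this extension of $A$ by $A(1)$, and choose $k$ with $p^kA=0$.

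Suppose that $V$ has a model over $\cO$. It is an extension of the constant group $A$ by $A\otimes\mu_{p^k}$. Its fiber over $1\in A$ is a torsor whose generic fiber has class $[z]$. By Kummer theory,
\[
H^1_{\mathrm{fppf}}(\cO,A\otimes\mu_{p^k})=\cO^\times\otimes A=\ker v,
\]
so $v(z)=0$.

Conversely, suppose that $[z]=\sum_ju_j\otimes x_j$ with $u_j\in\cO^\times$ and $x_j\in A$. Let $W_j$ be the Kummer extension of $\zp k$ by $\mu_{p^k}$ attached to $u_j$. It has the finite flat model
\[
\coprod_{0\le i<p^k}\operatorname{Spec}\cO[X]/(X^{p^k}-u_j^i).
\]
The extension $V$ is the Baer sum of the extensions $x_j\cdot(A\otimes W_j)$. So it is a subquotient of a finite direct sum of copies of the $W_j$, and it has a model over $\cO$.\qed

\end{document}
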